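\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ph}{\widehat{\mathcal{P}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\oa}{\overline{a}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}

\title{Binding Groupoids without Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
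Jimenez proved that, in a stable theory, a type fibred into stationary $\Pc$-internal types has a type-definable binding groupoid. We determine what remains of this theorem in an arbitrary theory. For definable sets it holds with no further assumption, and it has a converse. For complete types it can fail, even in supersimple and in NIP theories, and we give two exact criteria in countable languages. When $\Pc$ is countable and stably embedded, the groupoid of a given type is type-definable if and only if the pointwise stabiliser of a fibre in $\Aut(\MM/\Pc)$ is the stabiliser of a single imaginary. The theorem holds for all types over a given stably embedded structure if and only if the definable permutation groups of that structure satisfy a certain chain condition. In all the positive cases the groupoid is equivalent to one that lives in $\Pc^{eq}$, or in its stably embedded hull.
\end{abstract}

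\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{intro}

\noindent
Binding groups turn internality into group theory. If a stationary type in a stable theory is internal to a family $\Pc$, then the automorphisms fixing $\Pc$ act on its realizations through a type-definable group. This theorem is due to Zilber and Hrushovski, see \cite[Theorem 7.4.8]{pillay}. Jimenez \cite{jimenez} extended it to families of internal types, and our aim is to find the exact scope of his extension.

Let $\MM$ be a saturated model of a complete theory $T$, with imaginaries added, and let $\Pc$ be a family of partial types over $\emptyset$. We write $\Gamma$ for the group of automorphisms of $\MM$ that fix every realization of every member of $\Pc$, and $\Gamma_A$ for the pointwise stabiliser of $A$ in $\Gamma$. Let $Q$ be an $\emptyset$-type-definable set and $\pi$ an $\emptyset$-definable function on $Q$, with image $B$ and fibres $Q_b$. The \emph{binding groupoid} $\G$ has $B$ as its set of objects, and $\G(b,b')$ consists of the bijections $Q_b\to Q_{b'}$ induced by elements of $\Gamma$. We say that $\G$ \emph{is type-definable} if some $\emptyset$-type-definable groupoid with object set $B$ has a relatively $\emptyset$-definable action on $Q$ that identifies it with $\G$. When $\pi$ is constant, $\G$ is the binding group of $Q$.

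\begin{theorem}[Jimenez \cite{jimenez}]
\label{old}
Suppose that $T$ is stable, $\acl(\emptyset)=\dcl(\emptyset)$, $Q$ is the set of realizations of a complete type, and $\tp(a/\pi(a))$ is stationary and $\Pc$-internal for $a\in Q$. Then $\G$ is type-definable.
\end{theorem}

Two questions are raised in the introduction of \cite{jimenez}: whether such a groupoid can be constructed outside stable theories, and whether relative internality gives rise to some object in $\Pc^{eq}$. We answer both.

Let $\Ph$ be the set of elements of $\MM$ fixed by $\Gamma$. If $\Pc$ is stably embedded, as it always is in a stable theory, then $\Ph=\dcl(\Pc)=\Pc^{eq}$. We call $\Pc$ \emph{admissible} if it is stably embedded or consists of formulas. A \emph{chart} of a set $Y$ is a function, definable with parameters, that maps $Y$ injectively into $\Ph$. We call $Y$ \emph{internal} if it has a chart. Internality in the usual sense implies this, both for definable sets and for stationary types in stable theories (see Lemma \ref{chart}). For definable data, Theorem \ref{old} needs none of its side conditions, and internality is necessary.

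\begin{theorem}
\label{defthm}
Let $T$ be arbitrary, let $\Pc$ be any family of formulas, and let $Q$ be $\emptyset$-definable. The following are equivalent:
\begin{enumerate}
\item every fibre $Q_b$ is internal;
\item $\G$ is an intersection of $\emptyset$-definable groupoids of bijections between the fibres;
\item $\G$ is type-definable;
\item every group $\G(b,b)$ has cardinality at most $|\MM|$.
\end{enumerate}
\end{theorem}

One would like the same for complete types, which are the setting of Theorem \ref{old}. This turns out to be false, and the following notion is what matters.

\begin{definition}
A \emph{generator} of $Q_b$ is a finite tuple $e$ of $\MM$ with $\Gamma_e=\Gamma_{Q_b}$. A \emph{fundamental system} is a nonempty finite tuple $\oa$ from $Q_b$ such that $Q_b\subseteq f(\oa,\Psi)$ for some $\emptyset$-definable function $f$ and some finite product $\Psi$ of members of $\Pc$.
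\end{definition}

Every fundamental system is a generator. Here is our main theorem.

\begin{theorem}
\label{main}
Let $T$ be arbitrary, let $\Pc$ be admissible, let $Q$ be the set of realizations of a complete type over $\emptyset$, and let $b\in B$.
\begin{enumerate}
\item If $Q_b$ has a generator, then $\G$ is type-definable, under any one of the following assumptions:
\begin{enumerate}
\item $T$ and $\Pc$ are countable;
\item $\Pc$ consists of formulas;
\item the generator is a fundamental system.
\end{enumerate}
\item If $T$ is countable and $\G$ is type-definable, then $Q_b$ is internal and has a generator.
\end{enumerate}
In particular, for countable $T$ and $\Pc$, the groupoid $\G$ is type-definable if and only if $Q_b$ has a generator.
\end{theorem}

In a stable theory, every stationary $\Pc$-internal type has a fundamental system \cite[Lemma 7.4.2]{pillay}. So Theorem \ref{old} is contained in (1)(c).

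It remains to say when internality alone produces a generator. For families of formulas, the answer lies in the definable groups of $\Ph$.

\begin{definition}
A \emph{staircase} consists of a definable group $G$ acting definably on a definable set $S_0$, definable sets $S_0\supseteq S_1\supseteq\cdots$, and elements $g_0,g_1,\ldots$ of $G$, such that each $g_n$ maps every $S_k$ onto itself, and $g_n$ is the identity on $S_{n+1}$ but not on $S_n$. Parameters and imaginaries are allowed. The staircase is \emph{in $\Ph$} if $G$ and $S_0$ are contained in $\Ph$.
\end{definition}

\begin{theorem}
\label{stairthm}
\begin{enumerate}
\item Let $\Pc$ be a family of formulas with no staircase in $\Ph$, and let $Q$ be the set of realizations of a complete type over $\emptyset$. Then $\G$ is type-definable if and only if the fibres are internal.
\item Let $T_0$ be a countable complete theory with a staircase. After adding countably many constants, $T_0$ interprets a countable theory $T$ with the following properties. There is a stably embedded family $\Pc$ of sorts whose induced structure is that of $T_0$, and there is an internal complete type whose binding group over $\Pc$ is not type-definable.
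\end{enumerate}
\end{theorem}

Thus the countable structures over which Theorem \ref{old} always holds are exactly those without a staircase. They include all stable structures and all o-minimal expansions of real closed fields, whatever the ambient theory $T$ may be. On the other hand, infinite symplectic spaces over $\FF_2$ and all nontrivially valued fields have staircases. So Theorem \ref{old} fails in some supersimple theories and in some NIP theories, already for constant $\pi$ and for $\Pc$ definable and stably embedded.

The second question of \cite{jimenez} has a positive answer if one asks for an equivalent groupoid rather than an isomorphic one.

\begin{theorem}
\label{morita}
Whenever Theorem \ref{defthm}, \ref{main}(1) or \ref{stairthm}(1) yields type-definability, $\G$ is definably equivalent to a groupoid that is $*$-definable over $\emptyset$ and whose objects and morphisms are tuples from $\Ph$.
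\end{theorem}

Let us compare these results with earlier work. For a single \emph{definable} internal set, the binding group exists in every theory, by Hrushovski \cite[Appendix B]{hrushovski02}. Kamensky \cite{kamensky} described it as an intersection of definable groups and proved a converse by counting automorphisms. Hrushovski \cite{hrushovski12} attached to an internal cover a groupoid in the base structure. Haykazyan and Moosa \cite{hm} did this uniformly for covers with independent fibres over a definable set of the base structure, and Wang \cite{wang} removed the independence assumption by using simplicial groupoids. Theorems \ref{defthm} and \ref{morita} adapt these constructions to fibrations whose base need not lie in $\Pc$.

The main novelty is in Theorems \ref{main} and \ref{stairthm}, which to our knowledge are new even for constant $\pi$. The closest earlier result for types is that of Hart and Shami \cite{hs}. They prove type-definability of the binding group in simple theories under an extra embeddedness hypothesis, which holds for instance when both $\Pc$ and $Q\cup\Pc$ are stably embedded. See also Ben Yaacov and Wagner \cite{bw} for simple theories, and Jaoui, Jimenez and Pillay \cite{jjp} for the further theory of relative internality in stable ones. The uniformity that stability provides in \cite{jimenez} comes here from a covering lemma of Newelski and Petrykowski, which we use in both directions of Theorem \ref{main}.

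Admissibility cannot be dropped from Theorem \ref{main}(1), nor countability from Theorem \ref{main}(2); see Examples \ref{exadm} and \ref{excount}. We have no exact criterion for uncountable languages, and we do not know whether $\Pc$ needs to be countable in (1)(a).

Section \ref{prelim} collects general lemmas. Section \ref{construction} builds the two groupoids from what we call a system of frames, and proves Theorem \ref{defthm}. Theorem \ref{main} is proved in Section \ref{generators}. Section \ref{staircases} contains the proof of Theorem \ref{stairthm} and the examples.

Throughout, $\MM=\MM^{eq}$ is saturated of cardinality $\kappa>2^{|T|}$, and \emph{small} means of cardinality less than $\kappa$. We assume that some sort has at least two elements. Other base sets are handled by naming their elements. We identify formulas and partial types with their sets of realizations, and $\Pc$ with the union of its members. Definable functions are taken to be total. A $*$-definable set is a type-definable set in a small, possibly infinite, tuple of variables. We write $a\sim a'$ if $a$ and $a'$ lie in the same $\Gamma$-orbit.

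\bigskip
\section{Preliminaries}
\label{prelim}

\noindent
We use two consequences of compactness without comment. A function between type-definable sets whose graph is type-definable is the restriction of a definable function. A relatively definable equivalence relation on a type-definable set is the restriction of a definable equivalence relation, so the quotient is type-definable. Neither requires new parameters. Note also that $\Gamma$ is normal in $\Aut(\MM)$, so $\Ph$ is invariant.

The family $\Pc$ is \emph{stably embedded} if, for every finite product $\Psi$ of its members, every definable set agrees on $\Psi$ with a set definable over $\dcl(\Pc)$. The next lemma is standard, see the appendix of \cite{ch}. We prove it since we need it for families of partial types.

\begin{lemma}
\label{se}
Let $\Pc$ be stably embedded, let $A$ be small, and let $a,a'$ be small tuples. Put $C(a)=\dcl(a)\cap\dcl(\Pc)$.
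\begin{enumerate}
\item If $D$ is $a$-definable and $\Psi$ is a finite product of members of $\Pc$, then the code of $D\cap\theta$ lies in $C(a)$ for some $\emptyset$-definable $\theta\supseteq\Psi$.
\item The conditions $a\equiv_{C(a)}a'$, $a\equiv_{\Pc}a'$ and $a\sim a'$ are equivalent.
\item The set of elements fixed by $\Gamma_A$ is $\dcl(A\cup\Pc)$. In particular $\Ph=\dcl(\Pc)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D'$ be definable over $\dcl(\Pc)$ and agree with $D$ on $\Psi$. By compactness they agree on some $\emptyset$-definable $\theta\supseteq\Psi$, and this $\theta$ works.

(2) By (1), the first condition implies the second. The third clearly implies the first. Suppose $a\equiv_\Pc a'$, and let $u$ be any element. Since $C(au)$ is a small subset of $\dcl(\Pc)$, there is $u'$ with $au\equiv_{C(au)}a'u'$, and so $au\equiv_\Pc a'u'$. A back-and-forth of length $\kappa$ now gives an automorphism that sends $a$ to $a'$ and preserves types over $\Pc$. It belongs to $\Gamma$.

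(3) If $u\notin\dcl(A\cup\Pc)$, there is $u'\neq u$ with the same type over $A\cup C(Au)$. By (2), some element of $\Gamma_A$ sends $u$ to $u'$.
\end{proof}

For formulas, stable embeddedness costs nothing. The idea of passing to a stably embedded hull comes from \cite{hrushovski02,kamensky}.

\begin{lemma}
\label{hull}
Let $\Pc$ consist of formulas, and let $\Pc'$ be the family of all $\emptyset$-definable subsets of $\Ph$. Then $\Pc'$ is stably embedded, $\Aut(\MM/\Pc')=\Gamma$, and the union of $\Pc'$ is $\Ph$.
\end{lemma}

\begin{proof}
We have $\Pc\subseteq\Pc'$, so the two groups agree. The family $\Pc'$ is closed under finite products and under images by $\emptyset$-definable functions. Let $D\in\Pc'$ and let $\varphi(x,y)$ be a formula. The codes of the sets $\varphi(m,\MM)\cap D$, as $m$ varies, form an $\emptyset$-definable set. They are fixed by $\Gamma$, because $\Gamma$ fixes $D$ pointwise. So $\Pc'$ is stably embedded. By Lemma \ref{se}(3), $\Ph=\dcl(\Pc')$, which is the union of $\Pc'$.
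\end{proof}

From now on $\Pc$ is admissible. If it consists of formulas, we replace it by $\Pc'$. In either case we add to it the finite subsets of $\dcl(\emptyset)$ that lie in a single sort. This does not change $\Gamma$, and it keeps $\Pc$ countable if $T$ and $\Pc$ were countable. So Lemma \ref{se} is always available.

\begin{lemma}
\label{chart}
\begin{enumerate}
\item A finite union of sets $f_i(m,\Psi_i)$, with $f_i$ $\emptyset$-definable and $\Psi_i$ a finite product of members of $\Pc$, has an $m$-definable chart.
\item Suppose $\Pc$ consists of formulas, $A$ is small, and $Y\subseteq\dcl(A\cup\Pc)$ is type-definable. Then $Y$ is contained in an $A$-definable set with an $A$-definable chart.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Using an extra coordinate in a finite subset of $\dcl(\emptyset)$ to select $i$, we may assume that there is a single set $f(m,\Psi)$. By Lemma \ref{se}(1), there is an $\emptyset$-definable $\theta\supseteq\Psi$ such that the equivalence relation $f(m,c)=f(m,c')$ on $\theta$ is definable over some $d\in\Ph$. Let $\mu(y)$ be the code of $\{c\in\theta: f(m,c)=y\}$. This function is $m$-definable and injective on $f(m,\Psi)$. If $y=f(m,c)$ with $c\in\Psi$, then $\mu(y)\in\dcl(d,c)\subseteq\Ph$.

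(2) The sets $f(m,\Psi)$ with $m$ from $A$ are now definable, and they cover $Y$. Finitely many suffice by compactness, and (1) applies.
\end{proof}

The following counting argument is in the style of the Kueker--Reyes theorem. It is used in \cite{kamensky} for the automorphism group of the whole model.

\begin{lemma}
\label{count}
If $|\G(b,b)|\leq\kappa$, then $Q_b\subseteq\dcl(A\cup\Pc)$ for some small $A$.
\end{lemma}

\begin{proof}
Suppose not, and list $\G(b,b)$ as $(g_\alpha)_{\alpha<\kappa}$. Run the back-and-forth of Lemma \ref{se}(2), starting from the identity on $b$, with one extra step at each stage $\alpha$. At that stage we have a partial map with small domain $A$, which extends to some $\sigma\in\Gamma$. By Lemma \ref{se}(3), some $\tau\in\Gamma_A$ moves some $y\in Q_b$. One of $\sigma(y)$ and $\sigma\tau(y)$ differs from $g_\alpha(y)$, and we extend the partial map by sending $y$ there. In the end we obtain an element of $\Gamma_b$ whose restriction to $Q_b$ is none of the $g_\alpha$, a contradiction.
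\end{proof}

The last lemma is due to Newelski and Petrykowski \cite{np}, building on \cite{newelski}. We include a short proof.

\begin{lemma}
\label{np}
Let $Y$ be the set of realizations of a complete type over a small set $C$. Let $Z_0\subseteq Z_1\subseteq\cdots$ be symmetric $C$-type-definable relations with union $Y\times Y$. Then there is $n$ such that any two points of $Y$ are joined by a $Z_n$-path of length three.
\end{lemma}

\begin{proof}
The group $\Aut(\MM/C)$ acts on the compact space of complete types over $\MM$ that extend $Y$. Let $I$ be a minimal nonempty closed invariant subset. For $y\in Y$, let $I_n(y)$ be the closed set of those $p(x)\in I$ that contain $Z_n(y,x)$. For fixed $y$ these sets cover $I$. By the Baire category theorem, some $I_n(y)$ has nonempty interior in $I$. By conjugation, the same $n$ works for every $y$.

The union over $y$ of these interiors is open, invariant and nonempty, so it is $I$. Hence $I=I_n(y_1)\cup\cdots\cup I_n(y_k)$ for some $y_1,\ldots,y_k$. Given $y\in Y$, the set $I_n(y)$ meets some $I_n(y_i)$. So there is $z\in Y$ with $(y,z)\in Z_n$ and $(y_i,z)\in Z_n$. Increase $n$ so that $Z_n$ contains all pairs $(y_i,y_1)$. Then every $y$ is joined to $y_1$ in three steps. By conjugation, $y_1$ may be replaced by any point of $Y$.
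\end{proof}

\bigskip
\section{Groupoids from frames}
\label{construction}

\noindent
All our positive results go through one construction. As in \cite{pillay,jimenez}, a morphism will be coded by a pair of conjugate tuples. Having charts on the set of these tuples, and not only on the fibres, makes equality of codes explicit.

\begin{definition}
\label{frames}
A \emph{system of frames} consists of an $\emptyset$-type-definable set $R$, an $\emptyset$-definable surjection $R\to B$, again written $\pi$ and with fibres $R_b$, two $\emptyset$-definable functions $\mu$ and $\nu$, and a small tuple $\lambda$ of $\emptyset$-definable functions from $R$ to $\Ph$. For all $b\in B$, $e\in R_b$ and $e'\in R$ we require:
\begin{enumerate}
\item[(F1)] $\mu(e,-)$ is a chart of $Q_b$, and $\nu(e,-)$ is a chart of $R_b$;
\item[(F2)] $\Gamma_{Q_b}$ fixes $e$;
\item[(F3)] $e\sim e'$ if and only if $\lambda(e)=\lambda(e')$.
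\end{enumerate}
\end{definition}

\begin{prop}
\label{build}
If there is a system of frames, then $\G$ is type-definable, and each $e\in R_b$ is a generator of $Q_b$.
\end{prop}

\begin{proof}
Charts take values fixed by $\Gamma$. So for $\sigma\in\Gamma$, $a\in Q_b$ and $e,e_1\in R_b$,
\begin{equation}
\label{equiv}
\mu(\sigma e,\sigma a)=\mu(e,a)\quad\text{and}\quad\nu(\sigma e,\sigma e_1)=\nu(e,e_1).
\end{equation}
If $\sigma$ fixes $e$, then it fixes $b$, and it fixes $Q_b$ pointwise by \eqref{equiv}. With (F2), this shows that $e$ is a generator. It follows that two elements of $\Gamma$ agree at $e$ if and only if they agree on $Q_b$, if and only if they agree on $R_b$.

Let $X=\{(e,e')\in R\times R:\lambda(e)=\lambda(e')\}$, an $\emptyset$-type-definable set. For $(e,e')\in X$, let $[e,e']\in\G(\pi e,\pi e')$ be the morphism induced by any $\sigma\in\Gamma$ with $\sigma e=e'$. Every morphism with domain $b$ has the form $[e,e']$, and $e\in R_b$ may be prescribed.

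\begin{claim}
$[e_1,e_1']=[e_2,e_2']$ if and only if $\pi e_1=\pi e_2$, $\pi e_1'=\pi e_2'$ and $\nu(e_1,e_2)=\nu(e_1',e_2')$.
\end{claim}

\begin{proof}
We may assume that the first two equalities hold. Take $\sigma\in\Gamma$ with $\sigma e_1=e_1'$. The two morphisms are equal exactly when $\sigma e_2=e_2'$. By \eqref{equiv} we have $\nu(e_1',\sigma e_2)=\nu(e_1,e_2)$. Since $\nu(e_1',-)$ is injective on the fibre containing $\sigma e_2$ and $e_2'$, the claim follows.
\end{proof}

So the morphisms of $\G$ form the quotient of $X$ by a relatively $\emptyset$-definable equivalence relation, which is an $\emptyset$-type-definable set. Domain and codomain are given by $\pi$. The identities are the $[e,e]$, the inverse of $[e,e']$ is $[e',e]$, and $[e',e'']\circ[e,e']=[e,e'']$. Every composable pair can be written in this way, so the graph of composition is the image of an $\emptyset$-type-definable set. Finally, for $a\in Q_{\pi e}$ and $a'\in Q_{\pi e'}$, the morphism $[e,e']$ sends $a$ to $a'$ if and only if $\mu(e,a)=\mu(e',a')$. So the action has $\emptyset$-type-definable graph as well.
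\end{proof}

The next proposition gives the precise meaning of definable equivalence in Theorem \ref{morita}: it is a Morita equivalence, witnessed by $R$. The construction follows that of \cite{hrushovski12}.

\begin{prop}
\label{opposite}
Given a system of frames, there is a groupoid $\Hc$ with object set $\lambda(R)$, which is $*$-definable over $\emptyset$ and whose morphisms are tuples from $\Ph$, with the following properties. The groupoid $\G$ acts on $R$ along $\pi$, preserving $\lambda$, and $\Hc$ acts on $R$ along $\lambda$, preserving $\pi$. These actions commute and have graphs $*$-definable over $\emptyset$. If $\lambda e=\lambda e'$, then exactly one morphism of $\G$ takes $e$ to $e'$. If $\pi e=\pi e'$, then exactly one morphism of $\Hc$ takes $e$ to $e'$.
\end{prop}

\begin{proof}
The action of $\G$ is $[e,e']\cdot e=e'$. Its properties were checked in the previous proof.

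For $e_1,e_2\in R$ with $\pi e_1=\pi e_2$, put $\langle e_1,e_2\rangle=(\lambda(e_1),\nu(e_1,e_2))$. This is a tuple from $\Ph$. By (F1), (F3) and \eqref{equiv}, two such pairs have the same value if and only if they lie in the same $\Gamma$-orbit. These tuples are the morphisms of $\Hc$, and $\langle e_1,e_2\rangle$ goes from $\lambda(e_1)$ to $\lambda(e_2)$.

Let $h$ be a morphism with domain $\lambda(e)$. Moving a representative of $h$ by $\Gamma$, we find $e_2\in R_{\pi e}$ with $h=\langle e,e_2\rangle$. It is unique by (F1), and we put $h\cdot e=e_2$. Since $\Gamma$ fixes $h$, we have $\sigma(h\cdot e)=h\cdot\sigma e$ for $\sigma\in\Gamma$. Hence the two actions commute. Define
\[
h_2\circ h_1=\langle e,h_2\cdot(h_1\cdot e)\rangle,\qquad\text{where $\lambda(e)$ is the domain of $h_1$.}
\]
Any two choices of $e$ are $\Gamma$-conjugate, so this is well defined. Thus $\langle e_2,e_3\rangle\circ\langle e_1,e_2\rangle=\langle e_1,e_3\rangle$, and the groupoid axioms and the remaining properties of the action follow. All the sets and graphs involved are images of $\emptyset$-type-definable sets under tuples of $\emptyset$-definable functions.
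\end{proof}

In each case of Theorem \ref{morita} we will prove type-definability by producing a system of frames. So that theorem follows from Proposition \ref{opposite}.

\begin{proof}[Proof of Theorem~\ref{defthm}]
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear, and (4)$\Rightarrow$(1) follows from Lemmas \ref{count} and \ref{chart}(2).

Assume (1). By Lemma \ref{hull} and compactness, each $Q_b$ has a chart with values in some $\emptyset$-definable $D\subseteq\Ph$. That some instance of a given formula defines an injection of $Q_b$ into a given $D$ is a first-order condition on $b$. By compactness, finitely many formulas and sets $D$ suffice for all $b\in B$. Taking disjoint unions, we may assume that there is one of each.

Let $R_b$ be the set of codes of the resulting injections $Q_b\to D$, and let $R$ be the union of the $R_b$. We identify a code with its function. The set $R$ is $\emptyset$-definable, and $e\in R_b$ determines $b$. Put $\mu(e,a)=e(a)$, and let $\nu(e,e_1)$ be the code of $e_1\circ e^{-1}$. This is a definable subset of $D\times D$, so its code lies in $\Ph$, and it determines $e_1$ from $e$. Hence (F1) holds. So does (F2), since $\Gamma_{Q_b}$ fixes the graph of $e$ pointwise. Let $\lambda$ list the functions sending $e$ to the code of $\varphi(e,\MM)\cap D'$, for all formulas $\varphi$ and all $\emptyset$-definable $D'\subseteq\Ph$. Then (F3) holds by Lemma \ref{se}(2). We have a system of frames.

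For a finite subtuple $\lambda_0$ of $\lambda$, let $\G_{\lambda_0}(b,b')$ be the set of bijections $g:Q_b\to Q_{b'}$ such that $e'\mapsto e'\circ g$ maps $R_{b'}$ onto $R_b$ and preserves $\lambda_0$. These sets form a groupoid. Each such $g$ has the form $(e')^{-1}\circ e$, so the codes of these bijections form an $\emptyset$-definable set.

If $g$ is induced by $\sigma\in\Gamma$, then $e'\circ g=\sigma^{-1}(e')$ for all $e'\in R_{b'}$. So $g$ lies in every $\G_{\lambda_0}$. Conversely, let $g$ lie in every $\G_{\lambda_0}$ and pick $e'\in R_{b'}$. By (F3), some $\sigma\in\Gamma$ sends $e'\circ g$ to $e'$. Then $e'\circ g=e'\circ\sigma$ on $Q_b$, so $\sigma$ induces $g$. This proves (2).
\end{proof}

\bigskip
\section{Generators}
\label{generators}

\noindent
In this section $Q$ is the set of realizations of a complete type $q$ over $\emptyset$, and $b\in B$ is fixed. So $Q_b$ is a complete type over $b$, and all fibres are conjugate. For $\theta\in q$ we write $\theta_b=\{x\in\theta:\pi(x)=b\}$. Since $\Gamma_{Q_b}$ fixes $b$, we may always assume that a generator $e$ satisfies $b\in\dcl(e)$.

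\begin{lemma}
\label{one}
Let $e$ be a finite tuple fixed by $\Gamma_{Q_b}$, with $b\in\dcl(e)$. If $Q_b$ and the set of realizations of $\tp(e/b)$ both have $e$-definable charts, then there is a system of frames.
\end{lemma}

\begin{proof}
Let $R$ be the set of realizations of $\tp(e)$, with the $\emptyset$-definable map to $B$ that sends $e$ to $b$. Then $R_b$ is the set of realizations of $\tp(e/b)$. Conditions (F1) and (F2) hold at $e$, hence at all its conjugates. Choose $\lambda$ so that $\lambda(e)$ enumerates $\dcl(e)\cap\Ph$. Then (F3) is Lemma \ref{se}(2).
\end{proof}

For families of formulas, having a generator means that the fibre controls a definable neighbourhood of itself.

\begin{lemma}
\label{nbhd}
Suppose $\Pc$ consists of formulas. Then $Q_b$ has a generator if and only if there is $\theta\in q$ such that $\theta_b$ is internal and is fixed pointwise by $\Gamma_{Q_b}$. In that case there is a system of frames.
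\end{lemma}

\begin{proof}
Let $e_0$ be a generator. Then $Q_b\subseteq\dcl(e_0\cup\Pc)$ by Lemma \ref{se}(3). By Lemma \ref{chart}(2), $Q_b$ is contained in an $e_0$-definable set with an $e_0$-definable chart. This set is fixed pointwise by $\Gamma_{e_0}=\Gamma_{Q_b}$, and by compactness it contains some $\theta_b$.

Conversely, given $\theta$, let $e$ be the code of a chart restricted to $\theta_b$. Then $b\in\dcl(e)$, the group $\Gamma_{Q_b}$ fixes $e$, and $e$ defines a chart of $Q_b$. Every realization $e_1$ of $\tp(e/b)$ is an injection of $\theta_b$ into $\Ph$. Sending $e_1$ to the code of $e_1\circ e^{-1}$ is an $e$-definable chart of $\tp(e/b)$. Now Lemma \ref{one} gives a system of frames, and Proposition \ref{build} gives a generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Proposition \ref{build} it suffices to find a system of frames. Case (b) is Lemma \ref{nbhd}. In case (c), let $\oa$ be a fundamental system. Lemma \ref{chart}(1) gives an $\oa$-definable chart of $Q_b$. Applied coordinatewise, it is also a chart of $\tp(\oa/b)$. So Lemma \ref{one} applies.

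In case (a), let $e$ be a generator with $b\in\dcl(e)$, and let $Y$ be the set of realizations of $\tp(e/b)$. As $\Gamma$ is normal in $\Aut(\MM)$, every element of $Y$ is a generator of $Q_b$. By Lemma \ref{se}(3), we have $e_2\in\dcl(e_1\cup\Pc)$ for all $e_1,e_2\in Y$.

List as $(f_i,\Psi_i)_{i<\omega}$ the pairs consisting of an $\emptyset$-definable function and a finite product of members of $\Pc$, of suitable sorts. Let $Z_n$ be the set of $(e_1,e_2)\in Y\times Y$ such that $e_2\in f_i(e_1,\Psi_i)$ and $e_1\in f_j(e_2,\Psi_j)$ for some $i,j\leq n$. These relations are symmetric and $b$-type-definable, and they cover $Y\times Y$. By Lemma \ref{np}, for some $n$ every point of $Y$ is reached from $e$ by three $Z_n$-steps. Composing the functions, we see that $Y$ is contained in a finite union of sets $f(e,\Psi)$.

Pick $a\in Q_b$. Then $a\in f'(e,\Psi')$ for some $f'$ and $\Psi'$. Conjugating over $b$, every element of $Q_b$ lies in $f'(e',\Psi')$ for some $e'\in Y$. So $Q_b$ too is contained in a finite union of sets $f(e,\Psi)$. We conclude by Lemmas \ref{chart}(1) and \ref{one}.
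\end{proof}

For the converse we must first recover a chart. Lemma \ref{count} is not enough: when $\Pc$ contains partial types, an inclusion $Q_b\subseteq\dcl(A\cup\Pc)$ only covers $Q_b$ by type-definable pieces, and compactness does not apply.

\begin{prop}
\label{recover}
Suppose $T$ is countable and every $\sigma\in\Gamma$ agrees on $Q_b$ with a definable function. Then $Q_b$ is internal.
\end{prop}

\begin{proof}
There are only $\kappa$ definable functions. So Lemma \ref{count} gives a small $A$ containing $b$ with $Q_b\subseteq\dcl(A\cup\Pc)$. Fix $a\in Q_b$, and a finite tuple $m$ from $A$, containing $b$, with $a\in f(m,\Psi)$ for some $f$ and $\Psi$. Let $F\subseteq Q_b$ be the set of realizations of $\tp(a/m)$. Then $F\subseteq f(m,\Psi)$, so $F$ has a chart $\mu(m,-)$ with $\mu$ $\emptyset$-definable.

Write $F$ as the intersection of $m$-definable sets $\chi_0\supseteq\chi_1\supseteq\cdots$. By compactness we may assume that $\mu(m,-)$ is injective on $\chi_0$. Put $U_n=\mu(m,Q_b\cap\chi_n)$.

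\begin{claim}
\label{eventually}
Each $\sigma\in\Gamma$ fixes some $U_n$ pointwise.
\end{claim}

\begin{proof}
Let $g$ be a definable function that agrees with $\sigma$ on $Q_b$. For $y\in Q_b$ we have $\sigma(\mu(m,y))=\mu(\sigma m,g(y))$. Hence the formula $\mu(\sigma m,g(y))=\mu(m,y)$ holds on $F$. By compactness it holds on some $\chi_n$, and then $\sigma$ fixes $U_n$ pointwise.
\end{proof}

\begin{claim}
Some $U_n$ is contained in $\Ph$.
\end{claim}

\begin{proof}
Suppose not. Using Claim \ref{eventually}, choose $n_0<n_1<\cdots$, points $u_i\in U_{n_i}$ and elements $\sigma_i\in\Gamma$ such that $\sigma_i$ moves $u_i$ and fixes $U_{n_{i+1}}$ pointwise. So $\sigma_i$ fixes $u_j$ for $j>i$.

If $\tau\in\Gamma$ moves each of $u_{i+1},\ldots,u_k$ and fixes $u_i$, then $\tau\sigma_i$ moves each of $u_i,\ldots,u_k$. By downward induction, for every $k$ some element of $\Gamma$ moves each of $u_0,\ldots,u_k$. The $\Gamma$-orbit of the sequence $(u_i)_{i<\omega}$ is $*$-definable, by Lemma \ref{se}(2). By compactness, some element of $\Gamma$ moves every $u_i$. This contradicts Claim \ref{eventually}.
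\end{proof}

So every $a\in Q_b$ lies in an $A$-definable set $\chi$ such that $Q_b\cap\chi$ has a chart. Finitely many of these sets cover $Q_b$. Make them disjoint and take the disjoint union of the charts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $\alpha(g,x)$ be an $\emptyset$-definable function giving the action of $\G$ on $Q$. Each $\sigma\in\Gamma$ agrees on $Q_b$ with some $\alpha(g,-)$. By Proposition \ref{recover}, $Q_b$ has a chart $\mu(m,-)$, where $\mu$ is $\emptyset$-definable and $m$ is a finite tuple containing $b$.

Let $C=\dcl(m)\cap\dcl(\{b\}\cup\Pc)$ and $Y=\Gamma_b\cdot m$. By Lemma \ref{se}(2), $Y$ is the set of realizations of $\tp(m/C)$. Let $G=\G(b,b)$, a $b$-type-definable group. For $m_1,m_2\in Y$, take $\sigma\in\Gamma_b$ with $\sigma m_1=m_2$, and let $c(m_1,m_2)\in G$ be its restriction to $Q_b$. This is the unique $g\in G$ such that
\begin{equation}
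\label{cocycle}
\mu(m_2,\alpha(g,x))=\mu(m_1,x)
\end{equation}
for all $x\in Q_b$. In particular it does not depend on $\sigma$, and
\[
c(m_1,m_3)=c(m_2,m_3)\,c(m_1,m_2).
\]

\begin{claim}
The graph of $c$ is $C$-type-definable.
\end{claim}

\begin{proof}
Write $Q$ as the intersection of formulas $\theta^0\supseteq\theta^1\supseteq\cdots$. Let $W_n$ be the set of $(m_1,m_2,g)\in Y\times Y\times G$ such that \eqref{cocycle} holds for all $x\in\theta^n_b$. Add to $W_n$ the triples $(m_2,m_1,g^{-1})$ for all such $(m_1,m_2,g)$. Each $W_n$ is $C$-type-definable and is contained in the graph of $c$. By compactness, every point of the graph belongs to some $W_n$.

Apply Lemma \ref{np} to the projections of the $W_n$ to $Y\times Y$. For the resulting $n$, we have $c(m_0,m_3)=g$ if and only if there are $m_1,m_2,g_1,g_2,g_3$ such that $(m_{i-1},m_i,g_i)\in W_n$ for $i=1,2,3$ and $g=g_3g_2g_1$. This condition is $C$-type-definable.
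\end{proof}

Hence $c$ is relatively $C$-definable, and so is the equivalence relation $c(m_1,m_2)=1$ on $Y$. Extend the latter to a $C$-definable equivalence relation, and let $e_0$ be the code of the class of $m$. An element $\sigma\in\Gamma_b$ fixes $C$. So it fixes $e_0$ if and only if $c(m,\sigma m)=1$, that is, if and only if it fixes $Q_b$ pointwise. Therefore $(b,e_0)$ is a generator.
\end{proof}

\bigskip
\section{Staircases}
\label{staircases}

\noindent
By Lemma \ref{nbhd}, an internal fibre has no generator exactly when each of its definable neighbourhoods is moved by an automorphism that is trivial on $\Pc$ and on the fibre. A staircase is the trace that this leaves in $\Ph$.

\begin{proof}[Proof of Theorem~\ref{stairthm}(1)]
If $\G$ is type-definable, the fibres are internal by Lemmas \ref{count} and \ref{chart}(2).

Conversely, let $q$ be the type defining $Q$, and suppose $Q_b$ is internal. By Lemma \ref{chart}(2) and compactness, there is $\theta^0\in q$ such that $\theta^0_b$ has a chart $\mu$ with values in an $\emptyset$-definable subset of $\Ph$. This is witnessed by a first-order condition on $b$. So after shrinking $\theta^0$, all fibres of $\pi$ on $\theta^0$ are internal. By Theorem \ref{defthm}(2), there is a definable group $G$ of permutations of $\theta^0_b$ that contains all those induced by $\Gamma_b$.

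Suppose that no $\theta_b$ with $\theta\in q$ and $\theta\subseteq\theta^0$ is fixed pointwise by $\Gamma_{Q_b}$. Given $\theta^n$, choose an element of $\Gamma_{Q_b}$ that is not the identity on $\theta^n_b$, and let $g_n\in G$ be its restriction. The set of fixed points of $g_n$ is definable and contains $Q_b$. So it contains $\theta^{n+1}_b$ for some $\theta^{n+1}\in q$ with $\theta^{n+1}\subseteq\theta^n$. Each $g_n$ preserves every $\theta^k_b$, since these sets are $b$-definable. This is a staircase. Transport it by $\mu$, replacing each $g\in G$ by the code of $\mu g\mu^{-1}$. The result is a staircase in $\Ph$, a contradiction.

So Lemma \ref{nbhd} gives a system of frames, and $\G$ is type-definable.
\end{proof}

For the other half we twist the staircase by a torsor, as in the construction of covers in \cite{hrushovski12}.

\begin{proof}[Proof of Theorem~\ref{stairthm}(2)]
Let $\UU=\UU^{eq}$ be a saturated model of $T_0$ of cardinality $\kappa$, with a staircase $(G,(S_n),(g_n))$. Dividing by the kernel, assume that the action is faithful. Name the countably many parameters that define $G$, the action and the $S_n$.

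Form $\MM$ by adding to $\UU$ two new sorts, a copy $X$ of $G$ and a copy $Y$ of $S_0$. The new structure consists of the action map $X\times S_0\to Y$ and a predicate $Y_n\subseteq Y$ for the copy of each $S_n$. Let $\Pc$ be the family of sorts of $\UU$. Then $\MM$ is interpreted in $\UU$ without further parameters, by an interpretation that is the identity on $\UU$. So $\MM$ is saturated, and $\Pc$ is stably embedded and carries no new structure. Every $x\in X$ defines a bijection $S_0\to Y$, so $Y$ is internal.

If $g\in G$ preserves every $S_k$, then left multiplication by $g$ on $X$, the action of $g$ on $Y$ and the identity on $\UU$ form an element $\sigma_g$ of $\Gamma$. Pick $y_n\in Y_n$ moved by $\sigma_{g_n}$. Let $q$ be the limit of the types $\tp(y_n)$ along a nonprincipal ultrafilter, and let $Q$ be its set of realizations. Then $Q\subseteq Y_k$ for every $k$, so every $\sigma_{g_n}$ fixes $Q$ pointwise. But each $\theta\in q$ contains some $y_n$, so $\theta$ is not fixed pointwise by $\Gamma_Q$.

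Take $\pi$ constant. By Lemma \ref{nbhd}, $Q$ has no generator. By Theorem \ref{main}(2), its binding group is not type-definable.
\end{proof}

\begin{cor}
Let $\Pc$ be a stably embedded family of formulas in an arbitrary theory. Suppose that the induced structure on $\Pc$ is stable, or is an o-minimal expansion of a real closed field. Then the binding groupoid of a complete type is type-definable if and only if the fibres are internal.
\end{cor}

\begin{proof}
Suppose there is a staircase in $\Ph=\Pc^{eq}$, and pick $s_n\in S_n$ moved by $g_n$. In the finite sequence $(g_k,s_k),\ldots,(g_0,s_0)$, each group element fixes the earlier points and moves its own. By compactness there is an infinite sequence with this property. So $G$ has an infinite strictly descending chain of finite intersections of point stabilisers. This is impossible in a stable group, by the Baldwin--Saxl chain condition \cite{bs}. It is also impossible in an o-minimal expansion of a real closed field, since such a structure eliminates imaginaries and its definable groups satisfy the descending chain condition on definable subgroups \cite{pillay88}. Now apply Theorem \ref{stairthm}(1).
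\end{proof}

Simplicity and NIP pass to interpreted structures, and so does supersimplicity. Hence the next two examples give the failures announced in the introduction.

\begin{example}
\label{exsym}
Let $V$ be an infinite vector space over $\FF_2$ with a nondegenerate alternating form $\beta$. Its theory eliminates quantifiers and is supersimple of rank one. Let $G=V$ act on $S_0=V\times\FF_2$ by
\[
u\cdot(v,\varepsilon)=(v,\varepsilon+\beta(u,v)).
\]
Take linearly independent vectors $u_0,u_1,\ldots$, and put $S_n=\{u_0,\ldots,u_{n-1}\}^\perp\times\FF_2$ and $g_n=u_n$. This is a staircase.
\end{example}

\begin{example}
\label{exval}
Let $(K,v)$ be a nontrivially valued field, and let $\delta>0$ be in the value group. Let $S_n$ be the set of balls $\{y:v(y-x)\geq\gamma\}$ with $\gamma\leq-n\delta$, and let $G=(K,+)$ act on $S_0$ by translation. An element $g$ fixes such a ball if and only if $v(g)\geq\gamma$. So elements $g_n$ with $v(g_n)=-(n+1)\delta$ give a staircase. This applies to $\mathbb{Q}_p$ and to algebraically closed valued fields, which are NIP.

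In characteristic zero, $G$ is divisible and all its elements preserve every $S_n$. So all the $\sigma_g$ fix $\acl(\emptyset)$ pointwise, and the same counterexample works over an algebraically closed base.
\end{example}

We finish with two examples on the hypotheses of Theorem \ref{main}. In both, $V$ is a saturated model of the theory in Example \ref{exsym}.

\begin{example}
\label{exadm}
Name linearly independent, pairwise orthogonal vectors $u_0,u_1,\ldots$, with span $U$. Let $\Pc$ consist of the partial type $U^\perp$. Take $v$ with $\beta(v,u_n)=1$ for all $n$, let $Q$ be the set of realizations of $\tp(v)$, and let $\pi$ be the identity. The fibres are singletons, so they have fundamental systems.

The transvection $x\mapsto x+\beta(x,u_n)u_n$ belongs to $\Gamma$ and sends $v$ to $v+u_n$. On the other hand, $v'\sim v$ implies $v'-v\in U^{\perp\perp}$, and $U^{\perp\perp}=U$ by saturation. So the connected component of $v$ in $\G$ is countably infinite, and $\G$ is not type-definable. Thus admissibility is needed in Theorem \ref{main}(1).
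\end{example}

\begin{example}
\label{excount}
Let $N_1\subseteq V$ be a nondegenerate subspace of countably infinite dimension, and let $L=N_1^\perp$. Choose a complement $N\supseteq N_1$ of $L$ in $V$. Then $|N|\leq2^{\aleph_0}$, and we name all elements of $N$. Form $\MM$ as in the proof of Theorem \ref{stairthm}(2), from the action of $V$ on $V\times\FF_2$, but with no predicates $Y_n$. An element of $\Gamma$ preserves $x^{-1}x'$ for $x,x'\in X$, so $\Gamma=\{\sigma_u:u\in V\}$. As $V$ is abelian, the action of $V$ on $Y$ is $\emptyset$-definable. The projection $Y\to V$ is $\emptyset$-definable too.

Let $Q$ be the preimage of $N^\perp\setminus N$. This is a complete type $q$: the set $N^\perp\setminus N$ is a complete type over $N$, automorphisms of $V$ over $N$ extend to $\MM$, and $\Gamma$ exchanges the two points above each nonzero vector. By saturation, $\sigma_u$ fixes $Q$ pointwise if and only if $u\in N$. So the binding group is $V/N\cong L$, which is type-definable and acts definably.

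However, each $\theta\in q$ contains the preimage of $N_0^\perp\setminus N_0$ for some finite-dimensional $N_0\subseteq N$. For $u\in N\setminus N_0$, the automorphism $\sigma_u$ moves a point of this preimage. By Lemma \ref{nbhd}, $Q$ has no generator. Thus countability is needed in Theorem \ref{main}(2).
\end{example}

\begin{thebibliography}{99}

\bibitem{bs} J. T. Baldwin and J. Saxl, \emph{Logical stability in group theory}, J. Austral. Math. Soc. Ser. A 21 (1976), 267--276.

\bibitem{bw} I. Ben Yaacov and F. O. Wagner, \emph{On almost orthogonality in simple theories}, J. Symbolic Logic 69 (2004), 398--408.

\bibitem{ch} Z. Chatzidakis and E. Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. 351 (1999), 2997--3071.

\bibitem{hs} B. Hart and Z. Shami, \emph{On the type-definability of the binding group in simple theories}, J. Symbolic Logic 70 (2005), 379--388.

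\bibitem{hm} L. Haykazyan and R. Moosa, \emph{Functoriality and uniformity in Hrushovski's groupoid-cover correspondence}, Ann. Pure Appl. Logic 169 (2018), 705--730.

\bibitem{hrushovski02} E. Hrushovski, \emph{Computing the Galois group of a linear differential equation}, in: Differential Galois Theory, Banach Center Publ. 58 (2002), 97--138.

\bibitem{hrushovski12} E. Hrushovski, \emph{Groupoids, imaginaries and internal covers}, Turkish J. Math. 36 (2012), 173--198.

\bibitem{jjp} R. Jaoui, L. Jimenez and A. Pillay, \emph{Relative internality and definable fibrations}, Adv. Math. 415 (2023); arXiv:2009.06014.

\bibitem{jimenez} L. Jimenez, \emph{Groupoids and relative internality}, J. Symbolic Logic 84 (2019); arXiv:1808.08323.

\bibitem{kamensky} M. Kamensky, \emph{Definable groups of partial automorphisms}, Selecta Math. (N.S.) 15 (2009), 295--341.

\bibitem{newelski} L. Newelski, \emph{The diameter of a Lascar strong type}, Fund. Math. 176 (2003), 157--170.

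\bibitem{np} L. Newelski and M. Petrykowski, \emph{Coverings of groups and types}, J. London Math. Soc. 71 (2005), 1--21.

\bibitem{pillay88} A. Pillay, \emph{On groups and fields definable in o-minimal structures}, J. Pure Appl. Algebra 53 (1988), 239--255.

\bibitem{pillay} A. Pillay, \emph{Geometric Stability Theory}, Oxford Logic Guides 32, Oxford University Press, 1996.

\bibitem{wang} P. Z. Wang, \emph{Extending Hrushovski's groupoid-cover correspondence using simplicial groupoids}, Ann. Pure Appl. Logic 172 (2021).

\end{thebibliography}

\end{document}
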